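\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\calo}{\mathcal O}
\newcommand{\calk}{\mathcal K}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Limited-memory BFGS with unit steps\\ is not locally convergent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Barzilai--Borwein method needs no line search on strictly convex
quadratics. It is the case of memory zero of the standard L-BFGS method, and we
ask whether the property survives when curvature pairs are stored. It does not.
With one stored pair, L-BFGS with unit steps converges on all strictly convex
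quadratics in $\R^n$ if and only if $n\le2$. For $n=3$ it can diverge
exponentially, with the usual initialization and from points arbitrarily close
to the minimizer. For every memory size $m\ge4$, we show that it can diverge on
smooth functions whose Hessian has arbitrarily small relative variation on the
whole space.
\end{abstract}

\section{Introduction}
We consider the problem
\[
\min_{x\in\R^n} f(x)
\]
for a smooth, strongly convex function $f$, and the limited-memory BFGS method
(L-BFGS) \cite{Noc80,LN89} with unit steps,
\begin{equation}\label{lbfgs}
x_{k+1}=x_k-H_k\nabla f(x_k).
\end{equation}
Let $s_k=x_{k+1}-x_k$ and $y_k=\nabla f(x_{k+1})-\nabla f(x_k)$. The first
matrix is $H_0=\gamma_0I$ with $\gamma_0>0$. For $k\ge1$, the matrix $H_k$ is
obtained from $\gamma_kI$, where
\[
\gamma_k=\frac{s_{k-1}^Ty_{k-1}}{y_{k-1}^Ty_{k-1}},
\]
by applying the BFGS update
\begin{equation}\label{update}
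H\mapsto V^THV+\frac{ss^T}{s^Ty},\qquad V=I-\frac{ys^T}{s^Ty},
\end{equation}
with the last $\min(k,m)$ pairs $(s_i,y_i)$, oldest first. This is the standard
form of the method \cite[Sec.~7.2]{NW06}. The case $m=1$ is the memoryless BFGS
method; see also \cite{Sha78}. Iteration \eqref{lbfgs} is widely run as it
stands: the PyTorch implementation \cite{torch}, for instance, by default uses
unit steps after the first iteration and no line search.

Two close relatives of \eqref{lbfgs} are well understood. For $m=0$ we get one
of the Barzilai--Borwein (BB) methods \cite{BB88}. These converge on every
strictly convex quadratic, as shown by Raydan \cite{Ray93}. Dai and Liao
\cite{DL02} proved R-linear convergence, and the sharp asymptotic rate is the
subject of \cite{YY26}. The full BFGS method with unit steps converges locally
and superlinearly \cite{BDM73}, with explicit global rates on quadratics
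\cite{RN22}. In contrast, the convergence theorems for L-BFGS, such as those in
\cite{LN89,Man24}, assume a line search. Known failures concern functions that
are not both smooth and strongly convex \cite{AO21,AO26,Dia26}. To our
knowledge, it has been open whether Raydan's theorem extends to $m\ge1$, and
even whether \eqref{lbfgs} is locally convergent.

We show that both statements fail already for $m=1$, and we determine the
dimension at which this happens. For larger memory we give counterexamples that
are arbitrarily close to quadratic. Section~\ref{sec:proj} writes the method in
terms of projections and Rayleigh quotients. For $m=1$,
Section~\ref{sec:two} proves R-linear convergence on all strictly convex
quadratics in two variables (Theorem~\ref{thm:two}), and
Section~\ref{sec:three} proves divergence on quadratics in three variables
(Theorem~\ref{thm:three}). Section~\ref{sec:nonquad} shows that, for any $m\ge4$
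and $\delta>0$, the method can diverge although
$(1-\delta)A\preceq\nabla^2f\preceq(1+\delta)A$ everywhere for a fixed matrix
$A$ (Theorem~\ref{thm:near}). The cases that remain open, among them exact
quadratics with $m\ge2$, are listed in Section~\ref{sec:concl}.

\section{Projections and Rayleigh quotients}\label{sec:proj}
Let $A$ be symmetric positive definite (SPD) with condition number $\kappa$. We
change variables to $e=A^{1/2}x$ and put $F(e)=f(A^{-1/2}e)$. The update
\eqref{update} commutes with this change. Hence \eqref{lbfgs} becomes
$e_{k+1}=e_k-H_k\nabla F(e_k)$, where $H_k$ is now built from the matrix
\begin{equation}\label{gamma}
\gamma_kA,\qquad \gamma_k=\frac{s_{k-1}^Ty_{k-1}}{y_{k-1}^TAy_{k-1}}
\quad(k\ge1).
\end{equation}
From here on, $s_k$, $y_k$, and $H_k$ refer to the new variables, and
$\|\cdot\|$ is the Euclidean norm.

For $f(x)=\frac12x^TAx$ we have $F(e)=\frac12\|e\|^2$ and $y_k=s_k$. Then
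$\gamma_k^{-1}$, which is a harmonic Rayleigh quotient in the original
variables, is the Rayleigh quotient of $A$ at $s_{k-1}$. Moreover, $V$ is an
orthogonal projection; this form of the update is classical (cf., e.g.,
\cite{GL18}). For $m=1$ we obtain $e_1=(I-\gamma_0A)e_0$ and
$e_{k+1}=\Phi_A(e_{k-1},e_k)$, where
\begin{equation}\label{phi}
\Phi_A(a,b)=Q(I-\gamma A)Qb,\qquad s=b-a,\quad
Q=I-\frac{ss^T}{s^Ts},\quad \gamma=\frac{s^Ts}{s^TAs}.
\end{equation}
We also use \eqref{phi} for semidefinite $A$, provided $s^TAs>0$. If an iterate
is zero, all later ones are taken to be zero.

\begin{proposition}\label{prop:basic}
The map \eqref{phi} has the following properties.
\begin{enumerate}
\item[(i)] $\Phi_A(a,b)$ depends only on the line through $a$ and $b$. It is
homogeneous of degree one in $(a,b)$, unchanged by scaling $A$, and smooth in
$(A,a,b)$ where $s^TAs>0$.
\item[(ii)] If $A$ is SPD, then $\|\Phi_A(a,b)\|\le\kappa\|b\|$, and
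$b^T(\Phi_A(a,b)-b)<0$ for $b\ne0$. Each iterate depends continuously on $e_0$.
\item[(iii)] For $A=\diag(\lambda,1)$ with $\lambda\ge0$, the value of $\Phi_A$
on the line $\{(X,S):X+pS=h\}$ is
\begin{equation}\label{planar}
h\,\phi_\lambda(p)\,(1,p),\qquad
\phi_\lambda(p)=\frac{(1-\lambda)(1-p^2)}{(1+p^2)(1+\lambda p^2)}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The vector $Qb$ is the point of the line closest to the origin, which gives
(i). For (ii), note that $\|I-\gamma A\|\le\kappa$ and $\Phi_A(a,b)-b=-Hb$ with
$H$ SPD. Continuity follows from (i), and from the norm bound once an iterate
vanishes. In (iii) we have $Qb=h(1,p)/(1+p^2)$, and $Q(I-\gamma A)$ multiplies
this vector by $1-(\lambda+p^2)/(1+\lambda p^2)$.
\end{proof}

\section{Convergence in two dimensions}\label{sec:two}
In the plane, an increase of the error is always compensated within two further
steps.

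\begin{theorem}\label{thm:two}
Let $m=1$ and $n=2$, and let $f$ be a strictly convex quadratic. For any $x_0$
and $\gamma_0>0$, either the method terminates at the minimizer, or
\[
\|e_k\|\le\kappa^3\,(1-\kappa^{-1})^{\lfloor(k-2)/3\rfloor}\,\|e_1\|,
\qquad k\ge2.
\]
\end{theorem}
\begin{proof}
Assume that no iterate vanishes. Let $u_k$ be a unit normal of the line through
$e_{k-1}$ and $e_k$, and let $\theta_k$ be its angle with the eigenvector of the
largest eigenvalue. By \eqref{phi},
\[
e_{k+1}=(1-r_k)(u_k^Te_k)\,u_k,\qquad
r_k=\frac{\kappa\cos^2\theta_k+\sin^2\theta_k}
{\kappa\sin^2\theta_k+\cos^2\theta_k}\ \ge\ \kappa^{-1}.
\]
In particular $r_k\ne1$. We have $r_k>1$ precisely when $\theta_k$ is within
$\pi/4$ of a multiple of $\pi$, and then $r_k\le\cot^2\theta_k$.

For $k\ge2$ the vector $e_k$ is parallel to $u_{k-1}$, and $u_k^Te_k\neq0$. So
we may choose the angles such that
$\varphi_k=\theta_k-\theta_{k-1}\in(-\frac\pi2,\frac\pi2)$. In the frame
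$(u_k,u_k^\perp)$, and up to a common factor, $e_k=(1,-\tan\varphi_k)$ and
$e_{k+1}=(1-r_k,0)$. Since $u_{k+1}\perp e_{k+1}-e_k$, we get
\[
\tan\varphi_k\tan\varphi_{k+1}=r_k,\qquad
q_k:=\frac{\|e_{k+1}\|}{\|e_k\|}=|1-r_k|\cos\varphi_k.
\]
Thus all $\varphi_k$ have the same sign, which we may take to be positive.

Three consecutive $r_k$ cannot all exceed $1$. Otherwise the three angles would
lie in one interval of length $\pi/2$, whereas $r_k>1$ implies
$\varphi_k+\varphi_{k+1}>\pi/2$. Hence the indices $k\ge2$ split into blocks of
length at most three, in which only the last index $l$ has $r_l<1$. We claim
that the product of the $q_k$ over a block is at most $1-r_l\le1-\kappa^{-1}$.
Together with $q_k\le\kappa$, this proves the theorem.

The claim is clear for length one. For length two,
$q_kq_{k+1}=|\cos(\varphi_k+\varphi_{k+1})|\,(1-r_{k+1})$. For length three,
put $\varphi=\varphi_{k+1}$, $t=\tan\varphi$, and $c=\cos\varphi$. Then
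\[
\frac{q_kq_{k+1}q_{k+2}}{1-r_{k+2}}
=\frac{1-c^2}{c}\ \omega(r_k)\,\omega(r_{k+1}),\qquad
\omega(r)=\frac{r-1}{\sqrt{t^2+r^2}}.
\]
The function $\omega$ is increasing and less than $1$ for $r>1$. One of
$\theta_k$ and $\theta_{k+1}$ has distance at least $\varphi/2$ from
$\pi\mathbb Z$, so one of $r_k$ and $r_{k+1}$ is at most
$R=\cot^2(\varphi/2)=(1+c)/(1-c)$. The right-hand side is therefore at most
$2(1+c)/\sqrt{t^2+R^2}$. This is at most $1$, because
\[
\frac{t^2+R^2}{(1+c)^2}=\frac{1-c}{c^2(1+c)}+\frac1{(1-c)^2}\ge4.
\]
Indeed, for $c\ge\frac12$ the last term suffices. For $c\le\frac12$ the sum is
at least $\frac1{3c^2}+\frac1{(1-c)^2}\ge\frac2{\sqrt3\,c(1-c)}>4$.
\end{proof}

\section{Divergence in three dimensions}\label{sec:three}
Throughout this section, $m=1$ and
\[
A=\diag(\lambda,1,K),\qquad A_0=\diag(\lambda,1),\qquad \eps=K^{-1},
\]
where $0<\lambda<1<K$. We write vectors of $\R^3$ as $(a,\alpha)$, with
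\emph{planar part} $a\in\R^2$ and \emph{height} $\alpha\in\R$. Let
$\Phi=\Phi_{A_0}$. For $x\in\R^2\setminus\{0\}$, let $\Psi(x)$ be the value of
$\Phi$ on the line through $x$ with direction $A_0x$. Thus $(x,\Psi(x))$ is the
pair produced when the planar method is started at $x$ with an infinitesimal
gradient step.

The proofs for the BB method \cite{Ray93,DL02} start from the fact that the
component along the lowest eigenvector never grows. The projections in
\eqref{phi} destroy this property. In the plane, that component can make a large
excursion, which the next step undoes. We use the height as a control to make
the method restart, and so forget the way back, while the excursion is under
way.

\subsection{A step that keeps the height fixed}
The restart is triggered by two consecutive iterates of equal, nonzero height.
We first find such a step for the singular matrix $A_*=\diag(0,1)$.

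\begin{lemma}\label{lem:level}
There are $\sigma_+>2$, $\beta_0\in(0,1)$, and $0<\tau_-<\tau_+<1$ with the
following property. For $|\beta-1|\le\beta_0$ and $2\le\sigma\le\sigma_+$, let
$b_0=(1,0)$, $b_1=(1-\beta,\sigma)$, and $b_{i+1}=\Phi_{A_*}(b_{i-1},b_i)$.
Write $b_i=(X_i,S_i)$. Then:
\begin{enumerate}
\item[(i)] $S_i\ne S_{i-1}$ for $i=1,2,3$, so that $b_4$ is defined, and
$X_3,S_3>0$;
\item[(ii)] $S_4<S_3$ for $\sigma=2$, and $S_4>S_3$ for $\sigma=\sigma_+$;
\item[(iii)] if $S_4=S_3$, then $-\tau_+\le X_4\le-\tau_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
By compactness it suffices to treat $\beta=1$, with the conclusion $-1<X_4<0$
in (iii). Let $p=1/\sigma\le\frac12$, and let $X+p_iS=h_i$ be the line through
$b_{i-1}$ and $b_i$. Then $p_1=p$ and $h_1=1$. By \eqref{planar},
$b_2=\phi_0(p)(1,p)$, so $S_2<S_1$ and
\[
p_2=\frac{p(1-p^2)}{1+p^4}\in(\tfrac p2,p),\qquad h_2=\frac{p_2}p\in(0,1).
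\]
Hence $b_3=X_3(1,p_2)$ with $X_3=h_2\phi_0(p_2)\in(0,1)$. Using
$h_2=X_2(1+pp_2)$, we find
\[
b_3-b_2=-\frac{X_2}{1+p_2^2}\,(p_2N,\,M),\qquad
N=2p_2-p(1-p_2^2),\quad M=p(1+p_2^4)-p_2(1-p_2^2).
\]
From $p/2<p_2<p$ we get $0<N<p_2(1+p_2^2)$ and $M>p_2^3(1+p_2^2)$. This proves
(i), and shows that $p_3=-p_2N/M$ satisfies $-1<p_2p_3<0$. Therefore
$h_3=X_3(1+p_2p_3)\in(0,1)$, and $b_4=h_3\phi_0(p_3)(1,p_3)$ has $|X_4|<1$. If
$S_4=S_3$, then $X_4=S_3/p_3<0$, which gives (iii).

For $p=\frac12$ we have $p_2=\frac6{17}$ and
$M>p-p_2=\frac5{34}>p_2^2(1+p_2^2)>p_2N$. So $-1<p_3<0$ and $S_4<0<S_3$. As
$p\to0$, we have $p_2=p-p^3+\calo(p^5)$, $N\sim p$, and $M\sim2p^3$. Thus
$p_3\sim-1/(2p)$, $h_3\to\frac12$, and $S_4\to+\infty$, while $S_3\to0$. This
gives (ii).
\end{proof}

\subsection{The height as a control}
In this subsection $\lambda$ is fixed and $K\to\infty$. All estimates are
uniform on the stated compact sets. For $d\in\R^2\setminus\{0\}$ we write
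$\gamma_d=d^Td/d^TA_0d$.

\begin{lemma}\label{lem:thin}
Let $(b,d,\alpha,\xi)$ range over a compact set on which $d\ne0$. The value of
$\Phi_A$ on the line through $(b,\eps\alpha)$ with direction $(d,\eps\xi)$ is
\[
\Big(\Phi(b-d,b),\ -\gamma_d\big(\alpha-\xi\,\tfrac{b^Td}{d^Td}\big)\Big)
+\calo(\eps).
\]
\end{lemma}
\begin{proof}
In \eqref{phi} we have $\gamma=\gamma_d+\calo(\eps)$ and
$Q=\diag(Q_0,1)+\calo(\eps)$, where $Q_0$ projects onto $d^\perp$. The height
of $z=Q(b,\eps\alpha)$ is $\eps(\alpha-\xi\,b^Td/d^Td)+\calo(\eps^3)$. Hence
$Az$ is bounded, and the formula follows.
\end{proof}

The next lemma describes the restart. Apart from $x$, the planar history is
lost, and a tiny change in the data changes the final height by order one.

\begin{lemma}\label{lem:restart}
Let $(x,d,S)$ range over a compact set on which both coordinates of $x$ are
nonzero, $\det[A_0x,\,d]\ne0$, and $S\ne0$. Let $\vartheta$ be bounded. If
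$e_0=(x-d,\,S-\eps\vartheta)$, $e_1=(x,S)$, and $e_{i+1}=\Phi_A(e_{i-1},e_i)$,
then
\[
e_4=(x,0)+\calo(\eps),\qquad e_5=(\Psi(x),\ c_0+c_1\vartheta)+\calo(\eps),
\]
where $c_0$ and $c_1$ are continuous functions of $(x,d,S)$, and $c_1\ne0$.
\end{lemma}
\begin{proof}
Let $z_i$ be the projection of $e_i$ onto $s_{i-1}^\perp$. Since
$s_0=(d,\eps\vartheta)$, the first step has $\gamma=\gamma_d+\calo(\eps)$,
$z_1=(Q_0x,S)+\calo(\eps)$, and
$s_0^TAz_1=d^TA_0Q_0x+\vartheta S+\calo(\eps)$. Substituting in
$e_2=z_1-\gamma Az_1+\gamma\,(s_0^TAz_1)\,s_0/\|s_0\|^2$ gives
\begin{equation}\label{r}
s_1=-\frac h\eps\,(\eps r,1),\qquad h=\gamma_dS+\calo(\eps),\qquad
r=r_0-\vartheta\,\frac d{d^Td}+\calo(\eps),
\end{equation}
where $r_0\in\R^2$ is a continuous function of $(x,d,S)$.

For a step parallel to $(\eps r,1)$ with $r$ bounded, we have
$\gamma=\eps+\calo(\eps^3)$. A vector orthogonal to the step has the form
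$z=(v,-\eps r^Tv)$, and $Az=(A_0v,-r^Tv)$. For bounded $v$ it follows that
\begin{equation}\label{short}
Q(I-\gamma A)z=(v',-\eps r^Tv'),\qquad v'=v-\eps A_0v+\calo(\eps^2).
\end{equation}
The vector $z_2$ is also the projection of $e_1$ onto $s_1^\perp$, so its planar
part is $x-\eps Sr+\calo(\eps^2)$. By \eqref{short},
\[
e_3=(v,-\eps r^Tv),\qquad v=x-\eps(Sr+A_0x)+\calo(\eps^2).
\]
Therefore $s_2=(e_3-e_1)-s_1=(h'/\eps)(\eps r',1)$, with $h'=h+\calo(\eps)$ and
$r'=r+\calo(\eps)$. Since $e_3\perp s_1$,
\[
e_3^Ts_2=e_3^T(e_3-e_1)=-\eps\,x^TA_0x+\calo(\eps^2).
\]
With $\nu=x^TA_0x/(\gamma_dS)$, this yields
$z_3-e_3=(0,\eps^2\nu)+\calo(\eps^3)$. Applying \eqref{short} with $r'$ gives
\[
e_4-z_3=\big(-\eps A_0x+\calo(\eps^2),\ \eps^2r^TA_0x+\calo(\eps^3)\big).
\]
Hence $e_4=(x+\calo(\eps),\,-\eps r^Tx+\calo(\eps^2))$, and $s_3$ is parallel to
\[
\big(A_0x+\calo(\eps),\ -\eps(r^TA_0x+\nu)+\calo(\eps^2)\big).
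\]
Put $t=x^TA_0x/\|A_0x\|^2$ and $\widehat x=x-tA_0x$. Lemma~\ref{lem:thin} now
gives
\[
e_5=\big(\Psi(x),\ \gamma_{A_0x}(r^T\widehat x-t\nu)\big)+\calo(\eps).
\]
By \eqref{r}, $c_1=-\gamma_{A_0x}\,d^T\widehat x/d^Td$. The vector $\widehat x$
is nonzero, as $x$ is not an eigenvector, and it is orthogonal to $A_0x$. Since
$d$ is not parallel to $A_0x$, we conclude that $c_1\ne0$.
\end{proof}

We combine these lemmas into two operations on planar pairs $(a,b)$. Suppose
that $a^T(b-a)\ne0$, and let $z$ be the point closest to the origin on the line
through $a$ and $b$. Then
\[
b=z+(1-\beta)(a-z),\qquad \beta=-\frac{\|b-a\|^2}{a^T(b-a)}.
\]
Define the segment
\[
E(a,b)=\{z+\tau(a-z):-\tau_+\le\tau\le-\tau_-\}.
\]
We call such a pair \emph{regular} if $b\ne0$. We call it \emph{admissible} if
$|\beta-1|<\beta_0$ and every $x\in E(a,b)$ has two nonzero coordinates and
satisfies $\det[A_0x,\,b-a]\ne0$. Both are open conditions.

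A \emph{state} is a pair $((a,\alpha),(b,\sigma))$ of consecutive iterates. A
\emph{$C$-crossing over a set $\calk$} is a continuous path of states with
$(a,b)\in\calk$ and $|\alpha|\le C\eps\|a\|$, along which $\sigma/\|a\|$ takes
both values $\pm\sigma_+$.

\begin{proposition}\label{prop:cross}
Let $\calk$ be a compact set of pairs, and let $C,\eta>0$.
\begin{enumerate}
\item[(i)] If the pairs in $\calk$ are regular, there is a $C'$ such that, for
large $K$, every $C$-crossing over $\calk$ has a subpath that is mapped by one
iteration to a $C'$-crossing. Along it, the new planar pairs satisfy
\begin{equation}\label{ruleA}
a'=b,\qquad \|b'-\Phi(a,b)\|\le\eta.
\end{equation}
\item[(ii)] If the pairs in $\calk$ are admissible, the same holds with seven
iterations, with $C'$ independent of $C$, and with
\begin{equation}\label{ruleB}
\dist(a',E(a,b))\le\eta,\qquad \|b'-\Psi(a')\|\le\eta.
\end{equation}
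\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $d=b-a$ and $\sigma=\eps\vartheta$. For bounded $\vartheta$,
Lemma~\ref{lem:thin} shows that the next iterate is
\[
\Big(\Phi(a,b),\ \gamma_d\,\frac{\vartheta\,a^Td-(\alpha/\eps)\,b^Td}{d^Td}\Big)
+\calo(\eps).
\]
Here $\alpha/\eps$ is bounded, and $a^Td$ is bounded away from zero and has
constant sign on the path. Choose $\Theta$ so large that, for
$\vartheta=\pm\Theta$, the displayed height has the sign of $\vartheta\,a^Td$
and modulus at least $2\sigma_+\|b\|$. Then take a subpath on which $\vartheta$
stays in $[-\Theta,\Theta]$ and runs from one endpoint to the other.

(ii) Let $\omega=\|a-z\|\le\|a\|$, and pass to a subpath on which
$\sigma/\omega$ traverses $[2,\sigma_+]$ in the same sense. The matrix $A/K$
tends to $\diag(0,0,1)$. For the limit matrix, the plane of the points
$(z+X(a-z),\,\omega S)$ is invariant, and the iteration on $(X,S)$ is that of
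Lemma~\ref{lem:level}. By Proposition~\ref{prop:basic}(i), the state after three
iterations is therefore within $\calo(\eps)$ of
\[
\big((z+X_3(a-z),\,\omega S_3),\ (z+X_4(a-z),\,\omega S_4)\big).
\]
Write this state as $((x-d,\,S-\eps\vartheta),(x,S))$. By
Lemma~\ref{lem:level}(ii), for any $\Theta$ and large $K$ there is a further
subpath on which $\vartheta$ traverses $[-\Theta,\Theta]$. On it,
$S_4-S_3=\calo(\eps)$. Hence $(x,d,S)$ tends uniformly to the compact set of
triples
\[
\big(z+X_4(a-z),\ (X_4-X_3)(a-z),\ \omega S_3\big),\qquad
(a,b)\in\calk,\quad S_4=S_3.
\]
For these triples, the first entry lies in $E(a,b)$, and $X_4<0<X_3$ and
$S_3>0$. By admissibility, Lemma~\ref{lem:restart} applies on a fixed compact
neighborhood of this set. Choose $\Theta$ such that
$|c_1|\Theta\ge|c_0|+2\sigma_+\|x\|$ on that neighborhood. Four more iterations
then give a $C'$-crossing that satisfies \eqref{ruleB}. The neighborhood and
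$\Theta$ do not depend on $C$, so neither does $C'$.
\end{proof}

\subsection{An expanding cycle}
Fix an interval $I=[\mu_-,\mu_+]\subset(0,1)$ and an integer $j\ge1$. An
\emph{$\eta$-cycle} is a sequence of planar pairs $(a_i,b_i)$,
$0\le i\le j+6$, that starts with
\begin{equation}\label{start}
a_0=(1,\mu),\qquad \mu\in I,\qquad \|b_0-\Psi(a_0)\|\le\eta,
\end{equation}
and continues with five transitions \eqref{ruleA}, followed by $j+1$
transitions \eqref{ruleB}. Let $\calk_i$ be the set of pairs $(a_i,b_i)$ that
can be reached by these rules.

\begin{lemma}\label{lem:cycle}
There are $I$, $j$, and $\lambda_0>0$ such that, for every
$\lambda\in(0,\lambda_0)$, the following holds for some $\eta>0$.
\begin{enumerate}
\item[(i)] The sets $\calk_i$ are compact. Their pairs are regular for $i\le4$,
and admissible for $5\le i\le j+5$.
\item[(ii)] Every $\eta$-cycle ends with $a_{j+6}=L\,(1,\mu')$, where $|L|>2$.
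If $\mu=\mu_-$, then $\mu'<\mu_-$. If $\mu=\mu_+$, then $\mu'>\mu_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions are open, and $\Phi$, $\Psi$, and $E$ are continuous. By
compactness it suffices to prove the statement for $\eta=0$. Let $e_1=(1,\mu)$,
$e_2=\Psi(e_1)$, and $e_{i+1}=\Phi(e_{i-1},e_i)$, so that
$(a_i,b_i)=(e_{i+1},e_{i+2})$ for $i\le5$. Let $(p_i,h_i)$ describe the line
that produces $e_{i+1}$ in \eqref{planar}.

We first let $\lambda\to0$, with $\mu$ in a compact subset of
$\R\setminus\{0\}$. From $p_1=-\lambda/\mu$ and $h_1=1-\lambda$ we get
\begin{equation}\label{e2}
e_2=(1-2\lambda,\,-\lambda/\mu)+\calo(\lambda^2),\qquad
(p_2,h_2)=(-2\lambda/\mu,\,1-2\lambda)+\calo(\lambda^2).
\end{equation}
Hence $e_3=(1-3\lambda,\,-2\lambda/\mu)+\calo(\lambda^2)$. It follows that
$e_3\to(1,0)$, $p_3\to-\mu$, and $h_3\to1$.

We may continue the computation at $\lambda=0$. For $0<\mu<1$ and
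$c=(1-\mu^2)/(1+\mu^2)$, formula \eqref{planar} gives
\[
e_4=c\,(1,-\mu),\qquad p_4=-\mu\,\frac{1+c}c,\qquad h_4=1,\qquad
e_5=(2c^2-1)(1,p_4),
\]
and therefore
\[
e_5-e_4=-\Big((1-c)(1+2c),\ \frac\mu c\,q(c)\Big),\qquad q(c)=2c^3+c^2-c-1.
\]
The polynomial $q$ is increasing on $[0.8,0.9]$ and changes sign there. Let
$\mu_*$ correspond to its zero in this interval. As $\mu$ increases to $\mu_*$,
we have $P(\mu):=p_5\to-\infty$ and $h_5=c(1-\mu P)$. Thus
\[
e_6=c\mu P\,(1+o(1))\,(1,P).
\]
The line through $e_5$ and $e_6$ becomes vertical and stays at bounded distance
from the origin, so $e_7=\calo(1)$. Consequently the pair $(e_6,e_7)$ has
$\beta\to1$, and the points of $E(e_6,e_7)$ have the form $\tau e_6+\calo(1)$.
Both coordinates of these points, and of $e_7-e_6$, tend to infinity in modulus.
As $A_0=\diag(0,1)$, the pair is admissible for $\mu$ close to $\mu_*$.

Fix $\mu_-<\mu_*$ such that, on $[\mu_-,\mu_*)$, the points $e_3,\dots,e_6$ are
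nonzero, $(e_6,e_7)$ is admissible, and each point of $E(e_6,e_7)$ has the form
\begin{equation}\label{gain}
\widetilde L\,(1,\widetilde\mu),\qquad |\widetilde L|>3,\qquad
2P(\mu)<\widetilde\mu<\tfrac12P(\mu)<0.
\end{equation}
Choose first an odd $j$, and then $\mu_+\in(\mu_-,\mu_*)$, such that
\begin{equation}\label{cover}
2\,|P(\mu_-)|\,\tau_+^{\,j}<\mu_-,\qquad
\tfrac12\,|P(\mu_+)|\,\tau_-^{\,j}>\mu_*.
\end{equation}
On the compact interval $I$, the above properties persist for small
$\lambda>0$. The first five pairs are then regular by
Proposition~\ref{prop:basic}(ii).

The remaining pairs are multiples of $(x,\Psi(x))$ with $x=(1,\widehat\mu)$. If
$\widehat\mu$ lies in a compact subset of $\R\setminus\{0\}$, then \eqref{e2}
shows that $\beta=1+\calo(\lambda)$ and $z=(1,0)+\calo(\lambda)$. The points of
$E(x,\Psi(x))$ are thus $x'=(1,\tau\widehat\mu)+\calo(\lambda)$, with $\tau<0$,
and
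\[
\det[A_0x',\,\Psi(x)-x]=\lambda\widehat\mu\,(2\tau-1)+\calo(\lambda^2)\ne0.
\]
So the pair is admissible for small $\lambda$. Applying this $j$ times to
\eqref{gain}, we obtain $L=\widetilde L+\calo(\lambda)$ and
$\mu'=\tau_1\cdots\tau_j\,\widetilde\mu+\calo(\lambda)$, where
$\tau_1,\dots,\tau_j\in[-\tau_+,-\tau_-]$. Since $j$ is odd, (ii) follows from
\eqref{cover}.
\end{proof}

\subsection{Proof of divergence}
It remains to find one starting point that repeats the cycle forever. We use a
topological shooting argument of the type that underlies covering relations
\cite{ZG04}. We need the Hex theorem \cite{Gal79} in the following form. If the
closed cells of a rectangular grid are colored black or white, then either a
chain of touching black cells joins the left and right sides, or a chain of
touching white cells joins the bottom and top.

\begin{theorem}\label{thm:three}
There are $\lambda_0>0$ and an integer $T$ with the following property. Let
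$0<\lambda<\lambda_0$, let $K$ be sufficiently large depending on $\lambda$, and
let $0<\gamma_0\le1/K$. For $f(x)=\frac12x^T\diag(\lambda,1,K)\,x$, there are
$x_0\in\R^3$ and $c>0$ such that the iterates \eqref{lbfgs} with $m=1$ satisfy
\[
\|x_k\|\ge c\,2^{k/T}\qquad\text{for all } k.
\]
\end{theorem}
\begin{proof}
Take $I$, $j$, $\lambda_0$, and $\eta$ from Lemma~\ref{lem:cycle}, and put
$T=5+7(j+1)$. Let $C$ be the constant $C'$ that Proposition~\ref{prop:cross}(ii)
provides for $\calk_{j+5}$. We apply that proposition to
$\calk_0,\dots,\calk_{j+5}$ in turn. For large $K$, this gives the following.
\begin{itemize}
\item[$(*)$] Every $C$-crossing over $\calk_0$ has a subpath that is mapped by
$T$ iterations to a $C$-crossing, and whose points follow $\eta$-cycles on the
way.
\end{itemize}

{\bf Part I.} For $(\mu,\vartheta)$ in the rectangle
$Z_0=I\times[-\Theta,\Theta]$, let $x=(1,\mu)$ and
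\[
e_0=\big((I_2-\gamma_0A_0)^{-1}x,\ \eps^2\vartheta\big),
\]
where $I_2$ is the $2\times2$ identity. Then $e_1=(x,\calo(\eps^2))$, and $s_0$
is parallel to $(A_0x+\calo(\eps),\,\eps\vartheta)$. By Lemma~\ref{lem:thin},
\[
e_2=\Big(\Psi(x),\ \gamma_{A_0x}\,\frac{x^TA_0x}{\|A_0x\|^2}\,\vartheta\Big)
+\calo(\eps).
\]
Fix $\Theta$ large, and then take $K$ large. The map
$(\mu,\vartheta)\mapsto(e_1,e_2)$ then sends every path from the bottom to the
top of $Z_0$ to a $C$-crossing over $\calk_0$.

{\bf Part II.} Let $L_l(1,\mu_l)$ be the planar part of $e_{1+lT}$, so that
$L_0=1$ and $\mu_0=\mu$. Define $Z_{l+1}$ as the set of points of $Z_l$ for
which the next $T$ iterations, divided by $L_l$, follow an $\eta$-cycle. In
particular, $\mu_l\in I$ on $Z_{l+1}$. The $\eta$-cycles form a compact set. By
induction, $Z_l$ is closed, $|L_l|\ge2^l$ on $Z_l$, and $\mu_l$ is continuous on
$Z_l$. We show that no $Z_N$ is empty.

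Suppose that $Z_N=\emptyset$, and consider the closed sets
\[
Z^-=\bigcup_{l<N}\big(Z_l\cap\{\mu_l\le\mu_-\}\big),\qquad
Z^+=\bigcup_{l<N}\big(Z_l\cap\{\mu_l\ge\mu_+\}\big).
\]
They contain the left and the right side of $Z_0$, respectively. They are also
disjoint. Indeed, a point of $Z_l$ with $\mu_l\le\mu_-$ can belong to $Z_{l+1}$
only if $\mu_l=\mu_-$. Then $\mu_{l+1}<\mu_-$ by Lemma~\ref{lem:cycle}(ii), so
the point is not in $Z_{l+2}$. The same argument applies to $\mu_+$.

Take a grid on $Z_0$ so fine that no cell meeting $Z^-$ touches a cell meeting
$Z^+$. Color the cells that meet $Z^-\cup Z^+$ black, and the others white. No
black chain joins the left and right sides. Hence there is a path from the
bottom to the top that avoids $Z^-\cup Z^+$.

By Part I and $(*)$, this path has a subpath in $Z_1$ whose image is a
$C$-crossing. On this subpath $\mu_1\in I$, since it avoids $Z^\pm$. After
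division by $L_1$, the image satisfies \eqref{start}, because $|L_1|>2$ and
$\Psi$ is homogeneous. It is thus again a $C$-crossing over $\calk_0$. Applying
$(*)$ a total of $N$ times gives a point of $Z_N$, a contradiction.

{\bf Part III.} The nested compact sets $Z_N$ have a common point. For this
point, $\|e_{1+lT}\|\ge2^l$ for all $l$. As $\|e_{k+1}\|\le\kappa\|e_k\|$, the
intermediate iterates obey the same bound up to a constant factor.
\end{proof}

\begin{remark}
By homogeneity, $x_0$ can be taken arbitrarily close to the minimizer. Replacing
$f$ by $\gamma_0f$ gives an example with $H_0=I$, and adding decoupled variables
gives examples for all $n\ge3$. By continuity, for every $B$ there is an open
cone of starting points on which $\sup_k\|x_k\|>B\|x_0\|$. So the absence of a
uniform error bound cannot be repaired by discarding a null set.
\end{remark}

\section{Longer memory and nearly quadratic functions}\label{sec:nonquad}
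We now let $m\ge4$, which includes the usual memory sizes, and consider
functions with
\begin{equation}\label{near}
(1-\delta)A\preceq\nabla^2f(x)\preceq(1+\delta)A\qquad\text{for all }x.
\end{equation}
For $\delta<\frac13$, Newton's method with unit steps converges globally on this
class, since it contracts $\|e\|$ by the factor $2\delta/(1-\delta)$. We show
that no such threshold exists for L-BFGS.

As in the counterexamples of \cite{Dai02,Mas04}, we first prescribe the
gradients $G_k$ and then interpolate. We work in the variables of
\eqref{gamma}, with $A=\diag(1,K,K^2)$ and standard basis $v_1,v_2,v_3$. Two
observations allow us to clear the memory.
\begin{enumerate}
\item[(a)] If $s$ and $s'$ are parallel, an update with $(s,y)$ followed by one
with $(s',y')$ equals the second update alone. This holds because $s^TV'=0$ in
\eqref{update}.
\item[(b)] If $G_k=\zeta G_{k-1}$ with $\zeta<1$, then
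$s_k=\frac\zeta{1-\zeta}\,s_{k-1}$. This follows from $H_ky_{k-1}=s_{k-1}$.
\end{enumerate}
Given small numbers $\delta_1,\zeta>0$ and a large number $\sigma$, we call an
index $k$ \emph{ready with scale $h\ne0$} if all steps in the memory at that
index are parallel to a vector $w=(1,w_2,w_3)$, and
\[
\|w-v_1\|\le2/\sigma,\qquad G_{k-1}=hv_1,\qquad s_{k-1}=-(1-\zeta)hw,\qquad
\|e_k-\zeta hv_1\|\le\delta_1\zeta|h|.
\]

\begin{lemma}\label{lem:round}
Let $m\ge4$ and $0<\delta_1<\frac1{100}$. There are $\zeta\in(0,\frac14)$,
$\sigma>1$, and $c\in(0,1)$ such that the following holds for all large $R$, and
all $K$ that are large depending on $R$. If $k$ is ready with scale $h$, then
$G_k,\dots,G_{k+m+2}$ can be chosen such that all new pairs have $s^Ty>0$, and:
\begin{enumerate}
\item[(i)] $\|G_i-e_i\|\le2\delta_1\|e_i\|$ for $k\le i\le k+m+2$;
\item[(ii)] $k+m+3$ is ready with a scale $h'$ such that $|h'|\ge cR|h|$;
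\item[(iii)] the norms of $e_{k+1},\dots,e_{k+m+3}$ lie in
$[cR|h|,\,2\sigma R|h|]$, and any two of them differ by a factor of at least $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We shift the index so that $k=0$, and scale so that $R|h|=1$. The parameters are
chosen in the order $\zeta,\sigma,R,K$. All estimates are uniform in $w$, in
$e_0$, and in the sign of $h$. Let $g=\zeta h$, and choose $\ell=\pm1$ with
$\ell w_3\ge0$. Then $\chi=\ell+\sigma w_3$ satisfies $1\le|\chi|\le3$. We set
\[
G_0=gv_1-\frac{1-\zeta}K\,v_2,\qquad G_1=v_2-\frac\sigma{g^2K}\,v_3,\qquad
G_2=\ell v_1+\sigma v_3.
\]
Since $m\ge4$, the pair with index $-1$ is still in the memory at the indices
$0,1,2,3$. By (a), all older pairs may be ignored there.

{\bf Part I: two large steps.} Up to a common factor, the pair with index $-1$
is $(w,\widehat y)$, where $\widehat y=v_1+v_2/(hK)$. Moreover,
$G_0=g\widehat y-v_2/K$. As $K\to\infty$, the scaling factor \eqref{gamma} tends
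to $1$, and $H_0v_2/K\to v_2$. Hence $s_0\to v_2-gw$ and $y_0\to v_2-gv_1$. It
follows that
\[
s_0^Ty_0\to D=1+\calo(R^{-1}),\qquad K\gamma_1\to D,\qquad s_0^TG_0\to-g^2.
\]
The secant equation gives $e_2=e_0-H_1G_0$. Let $V_i$ be the matrix $V$ in
\eqref{update} for the $i$th pair. In the limit $K\to\infty$, the first two
components of $V_{-1}V_0G_0$ are $\calo(R^{-1})$. Its third component is
$-\sigma(1+o(1))/(DK)$. Thus $\gamma_1AV_{-1}V_0G_0$ tends to
$-\sigma v_3+\calo(R^{-1})$. In this limit $V_{-1}^T$ and $V_0^T$ fix $v_3$, and
the rank-one terms of $H_1$ contribute $\calo(R^{-1})$ to $H_1G_0$. Letting
$K\to\infty$ and then $R\to\infty$, we obtain
\[
e_0\to0,\qquad e_1\to v_2,\qquad e_2\to\sigma v_3.
\]

{\bf Part II: transfer to the first coordinate.} We compute the next step in
this double limit. The pairs with indices $-1,0,1$ become
\[
(w,v_1),\qquad(v_2,v_2),\qquad (s_1,y_1)=\big((0,-1,\sigma),(\ell,-1,\sigma)\big).
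\]
Put $\Delta=s_1^Ty_1=1+\sigma^2$. The matrix $\gamma_2A$ tends to
$\Gamma v_3v_3^T$ with $\Gamma=\Delta/\sigma^2$. The first two updates turn it
into
\[
H'=\Gamma v_3v_3^T+\widetilde w\widetilde w^T+v_2v_2^T,\qquad
\widetilde w=v_1+w_3v_3.
\]
We have $V_1v_2=(\ell,\sigma^2,\sigma)/\Delta$, and therefore
\[
H'V_1v_2=\frac1\sigma\,v_3+\frac\chi\Delta\,\widetilde w
+\frac{\sigma^2}\Delta\,v_2,\qquad y_1^TH'V_1v_2=\frac{1+\chi^2}\Delta.
\]
Using the secant equation again,
\begin{align*}
e_3=v_2-H_2v_2
&=v_2-H'V_1v_2+\Big(\frac1\Delta+\frac{1+\chi^2}{\Delta^2}\Big)s_1\\
&=-\frac\chi\Delta\,v_1+\calo(\sigma^{-3}).
\end{align*}

We take $G_3=g_3v_1$, where $g_3=v_1^Te_3/\Xi$. The constant
$\Xi=1+\calo(\zeta)$ is specified in Part III, and depends only on $m$ and
$\zeta$. Then $|g_3|$ is of exact order $\sigma^{-2}$, and
\begin{equation}\label{e3}
e_3=\Xi g_3v_1+\calo(|g_3|/\sigma).
\end{equation}
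Up to terms $\calo(\sigma^{-2})$, we have $s_2=-\sigma v_3$ and
$y_2=-(\ell,0,\sigma)$. The matrix $H_3$ is obtained from $H'$, with a different
but bounded $\Gamma$, by updating with the pairs $1$ and $2$. Now
$V_2v_1=v_1+\calo(\sigma^{-3})$, $V_1v_1=v_1$, and $H'v_1=\widetilde w$.
Furthermore,
\[
u:=V_1^T\widetilde w=\widetilde w-\frac\chi\Delta\,s_1,\qquad
y_2^Tu=-\frac\chi\Delta+\calo(\sigma^{-2}).
\]
It follows that
\begin{equation}\label{H3}
H_3v_1=u+\calo(\sigma^{-3})=v_1-\frac\ell\sigma\,v_3+\calo(\sigma^{-2}).
\end{equation}
For fixed $\sigma$, both \eqref{e3} and \eqref{H3} remain valid when $R$, and
then $K$, are large but finite.

{\bf Part III: clearing the memory.} Let
$\omega=v_1^TH_3v_1=1+\calo(\sigma^{-2})$, and define
\[
\zeta_3=1-\omega(1-\zeta)^{1-m},\qquad \zeta_4=\dots=\zeta_{m+2}=\zeta,\qquad
g_{i+1}=\zeta_ig_i,\qquad \pi_i=\prod_{l=3}^{i-1}(1-\zeta_l).
\]
Then $\pi_{m+3}=\omega$. For $\omega=1$ we have
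$\zeta_3=-(m-1)\zeta+\calo(\zeta^2)\ne0$. We set $G_i=g_iv_1$ for
$3\le i\le m+2$. By (b), $s_i=-(g_i/\pi_i)H_3v_1$ for these $i$.

Let $\Xi$ be the value of $\big(g_{m+3}+\sum_{l=3}^{m+2}g_l/\pi_l\big)/g_3$ for
$\omega=1$. By \eqref{e3} and \eqref{H3},
\[
e_i=\Big(g_{m+3}+\sum_{l=i}^{m+2}\frac{g_l}{\pi_l}\Big)v_1
+\calo(|g_3|/\sigma),\qquad 3\le i\le m+3.
\]
The expression in parentheses is $g_i(1+\calo(\zeta))$, with a constant that
depends only on $m$. For large $\sigma$, the ratios $|g_i/g_3|$ are bounded below
in terms of $m$ and $\zeta$. Choosing $\zeta$ small and then $\sigma$ large, we
get $\|e_i-g_iv_1\|\le\delta_1|g_i|$ for $3\le i\le m+3$.

Together with Part I and $\|G_2-\sigma v_3\|=1$, this proves (i) and (iii), with
$c$ depending only on $m$, $\zeta$, and $\sigma$. The $m$ steps
$s_3,\dots,s_{m+2}$ are parallel to $w'=H_3v_1/\omega$, and
$\|w'-v_1\|\le2/\sigma$ by \eqref{H3}. With $h'=g_{m+2}$ we have
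$s_{m+2}=-(1-\zeta)h'w'$, which gives (ii). The inequalities $s^Ty>0$ can be read
off from the formulas for the pairs.
\end{proof}

\begin{theorem}\label{thm:near}
Let $m\ge4$ and $0<\delta<1$. There are an SPD matrix $A$, a function
$f\in C^\infty(\R^3)$ that satisfies \eqref{near}, and $x_0$ and $\gamma_0$ such
that the iterates \eqref{lbfgs} satisfy $\|x_k\|\to\infty$.
\end{theorem}
\begin{proof}
Take the parameters of Lemma~\ref{lem:round}, with $Rc^2\ge4\sigma$. Start from
$e_0=G_0=v_1$ with $\gamma_0=1-\zeta$. Then the index $1$ is ready with scale
$1$ and $w=v_1$. Repeated use of the lemma gives a run of the method with
$\|G_k-e_k\|\le2\delta_1\|e_k\|$ for all $k$. By (ii), (iii), and the choice of
$R$, any two of the norms $\|e_k\|$ differ by a factor of at least $2$, and
$\|e_k\|\to\infty$.

Let $\psi$ be a smooth function, supported in the unit ball and equal to $1$
near the origin. Define
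\[
F(e)=\tfrac12\|e\|^2+\sum_k\psi\Big(\frac{4(e-e_k)}{\|e_k\|}\Big)\,
(G_k-e_k)^T(e-e_k).
\]
The terms of the sum have disjoint, locally finite supports. Therefore $F$ is
smooth, $\nabla F(e_k)=G_k$, and $\|\nabla^2F-I\|\le C_\psi\delta_1$, where
$C_\psi$ depends only on $\psi$. For $\delta_1\le\delta/C_\psi$, the function
$f(x)=F(A^{1/2}x)$ has the required properties.
\end{proof}

\section{Conclusions}\label{sec:concl}
Storing a single curvature pair destroys the unconditional convergence of the BB
method on quadratics. Theorems~\ref{thm:two} and \ref{thm:three} show that
memoryless BFGS with unit steps converges on all strictly convex quadratics
exactly in dimensions one and two. From dimension three on, it is not even
locally convergent. For $m\ge4$, Theorem~\ref{thm:near} rules out any
convergence guarantee that is based only on a small relative variation of the
Hessian.

Several questions are not settled here. We do not know whether divergence occurs
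on exact quadratics for $m\ge2$, and Theorem~\ref{thm:near} does not cover
$m=2,3$. The condition numbers in our examples are large, and we have not made
them explicit. Finally, the divergent orbits are finely tuned, so it remains
possible that, on a quadratic, the method converges from almost every starting
point.

\end{document}
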